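# The finite model property for semilinear distributive ℓ-monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a variety of semilinear distributive ℓ-monoids has the finite model property if and only if it satisfies two explicit equations, and that exactly nine such varieties are minimal without this property. In particular, the finite model property is decidable for finitely based semilinear varieties. The main step is a characterization of the totally ordered monoids whose finitely generated submonoids are residually finite. It shows that the universal theories of finite totally ordered monoids and of finite residuated chains are finitely axiomatizable and decidable. It also yields the finite embeddability property for semilinear residuated lattices with any knotted inequality, without commutativity. Finally, we settle the Burnside problem. Periodic totally ordered monoids are locally finite, whereas the variety of distributive ℓ-monoids defined by $x^2\approx x^3$ is not locally finite and has an undecidable quasi-equational theory.

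## 1. Introduction

A distributive ℓ-monoid is a monoid with a distributive lattice order such that products distribute over meets and joins. It is semilinear if it is a subdirect product of totally ordered monoids. The residual-free reducts of residuated chains are of this kind, so questions about finite models and decidability for semilinear substructural logics lead to these algebras.

Colacito, Galatos, Metcalfe, and Santschi [7] proved that the variety of all distributive ℓ-monoids has the finite model property and that its semilinear subvariety does not: some equation holds in all finite totally ordered monoids and fails in the integers. This raises two questions. Which laws hold in all finite totally ordered monoids? Which semilinear varieties are generated by their finite members?

The known positive results require additional hypotheses. Santschi [16] described the totally ordered idempotent monoids as nested sums of four small algebras; here local finiteness comes from the Green–Rees theorem [10]. For residuated lattices, the finite embeddability property has been obtained from integrality [3], or from a knotted inequality $x^m\le x^n$ together with some form of commutativity [1, 5, 9]. Without commutativity, most knotted varieties of residuated lattices have an undecidable word problem [14], and for $x\le x^2$ even the equational theory is undecidable [6]. The closest result to ours is due to Wang [17], who axiomatized the logic of finite *commutative* residuated chains. Also in the commutative case, Draisma, Metcalfe, and Santschi [8] recently proved that the universal theory of all totally ordered monoids is decidable.

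In this paper we answer both questions with no additional hypothesis. There is only one obstacle to finite approximation: an element $y$ lying strictly between $x^2yz$ and $xyz^2$. Wang's axiom essentially excludes this configuration for $y=e$. Without commutativity this does not suffice, and eight further obstructions appear beside the integers. One consequence is that the universal theory of finite totally ordered monoids is decidable, in contrast to that of finite monoids [12].

The paper is organized as follows. Section 2 fixes notation. In Section 3 we extend the case distinction behind the nested sums of [16] to non-idempotent algebras and prove that periodic totally ordered monoids are locally finite (Theorem 3.6). In Section 4 we characterize the totally ordered monoids that can be approximated by finite ones (Theorem 4.3) and the semilinear varieties with the finite model property (Theorem 4.5). In Section 5 we find the nine minimal varieties without this property (Theorem 5.5). Section 6 transfers the positive results to residuated lattices (Theorem 6.1). In Section 7 we show that local finiteness and decidability fail without semilinearity, already for $x^2\approx x^3$ (Theorems 7.2 and 7.3).

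## 2. Preliminaries

**Conventions.** We write $V(\mathbf M)$ for the variety generated by $\mathbf M$ and $\Delta$ for the identity congruence, and we let $0\in\mathbb N$. A *word* is a monoid term, and we identify a word over a set of elements with its value when no confusion arises. "Between" includes the endpoints unless we say "strictly".

A class has the *finite embeddability property* (FEP) if every finite partial subalgebra of a member embeds into a finite member. A finitely axiomatized universal class with the FEP has a decidable universal theory. A variety has the *finite model property* (FMP) if it is generated by its finite members. The FEP implies the FMP.

A *distributive ℓ-monoid* is an algebra $\langle M,\wedge,\vee,\cdot,e\rangle$ consisting of a distributive lattice and a monoid such that multiplication on either side preserves $\wedge$ and $\vee$. These algebras form a variety $\mathsf{DLM}$. In it, every equation is equivalent to finitely many equations $s_1\wedge\dots\wedge s_m\le t_1\vee\dots\vee t_n$, where the $s_i$ and $t_j$ are words.

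An *ordered monoid* is a totally ordered member of $\mathsf{DLM}$. The ordered monoids generate the variety $\mathsf{SemDLM}$ of *semilinear* distributive ℓ-monoids. This variety is finitely based, and its subdirectly irreducible members are totally ordered (see [7] and [16, Section 2]).

We write $\mathbf M^\partial$ for $\mathbf M$ with the order reversed, $\mathbf M^{op}$ for $\mathbf M$ with the multiplication reversed, and $\mathbf M^{\partial op}$ for the result of both. An element $x$ is *periodic* if $x^n=x^{n+1}$ for some $n$.

For an upset $U$ of an ordered monoid $\mathbf M$, define
$$x\mathrel{\theta_U}y\iff \text{for all }p,q\in M,\ (pxq\in U\Leftrightarrow pyq\in U).$$
This is a monoid congruence with convex classes, and hence a congruence of $\mathbf M$. The congruences $\theta_U$ intersect in $\Delta$. So if $\mathbf M$ is subdirectly irreducible, then $\theta_U=\Delta$ for some $U$. If $\theta_U=\Delta$ and $t<s$, there are $p,q$ with $psq\in U$ and $ptq\notin U$. This gives the second assertion of the following lemma; the first is immediate.

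**Lemma 2.1.** *Let $s_1,t_1,\dots,s_n,t_n$ be words and $p_i,q_i$ new variables. If the equation $\bigwedge_i p_is_iq_i\le\bigvee_i p_it_iq_i$ fails in an ordered monoid $\mathbf M$, then the system $t_1<s_1,\dots,t_n<s_n$ has a solution in $\mathbf M$. The converse holds if $\theta_U=\Delta$ for some upset $U$ of $\mathbf M$.*

## 3. Balanced triples and dominant generators

We call a triple $(x,y,z)$ in an ordered monoid *balanced* if $y$ lies strictly between $x^2yz$ and $xyz^2$. In that case $x$ and $z$ lie strictly on opposite sides of $e$. If $x<e<z$, then
$$x^2yz<y<xyz^2,$$
and the case $z<e<x$ is order dual. The basic example is $(-1,0,1)$ in the ordered monoid $\mathbf Z$ of integers. We call an ordered monoid *lexicographic* if it has no balanced triple.

For given $x,y,z$ we write $[i,j]:=x^iyz^j$. An inequality $[i,j]\le[i',j']$ persists when the same pair from $\mathbb N^2$ is added to both sides.

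**Lemma 3.1.** *If $(x,y,z)$ is balanced, then neither $x$ nor $z$ is periodic. If also $x<e<z$, then $[2m,m]\le y\le[m,2m]$ and $[i,j]<[i,j+1]$ for all $m,i,j$.*

*Proof.* By duality we may assume $x<e<z$. The first inequalities follow by induction on $m$. Suppose that $[i,j]=[i,j+1]$. For large $m$ we then have $[2m,m]=[2m,m+1]=[2m,4m]$. Since $[2m,m]\le y\le[2m,4m]$, these elements all equal $y$. So $yz=y$ and $xyz^2\le y$, a contradiction. In particular, $z$ is not periodic. Applying this to the triple $(z,y,x)$ of $\mathbf M^{\partial op}$ shows that $x$ is not periodic. ∎

**Corollary 3.2.** *An ordered monoid is lexicographic if all elements above $e$, or all elements below $e$, are periodic. In particular, this applies if it is finite or satisfies $x^m\le x^n$ for some $m\ne n$.*

The next lemma explains the term "lexicographic".

**Lemma 3.3.** *Let $x\le e\le z$, and suppose that no triple $(x^i,y,z^j)$ is balanced. Then $y\le x^iyz$ for all $i$, or $xyz^j\le y$ for all $j$.*

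*Proof.* Otherwise $[2^a,1]<y<[1,2^b]$ for some $a,b$. Consider the sequence
$$[1,2^b]\ge\dots\ge[1,2]\ge[1,1]\ge[2,1]\ge\dots\ge[2^a,1].$$
Suppose that a term $[i,j]$ equals $y$. Then $[2i,j]=x^iy\le y\le yz^j=[i,2j]$. Since $(x^i,y,z^j)$ is not balanced, $x^iy=y$ or $yz^j=y$. Each of these equations implies the other, so $xy=y=yz$, a contradiction.

Hence $y$ lies strictly between two consecutive terms. These are $[i,2j]$ and $[i,j]$, or $[i,j]$ and $[2i,j]$. In both cases $(x^i,y,z^j)$ is balanced, again a contradiction. ∎

Let $b\le e\le a$. We say that $a$ *dominates* $b$ if $ab^i\ge e$ and $b^ia\ge e$ for all $i$. Dually, $b$ *dominates* $a$ if $ba^j\le e$ and $a^jb\le e$ for all $j$.

**Lemma 3.4.** *Let $b\le e\le a$ in an ordered monoid $\mathbf M$, and let $w$ be a product of $n$ elements between $b$ and $a$, of which $m\geq1$ are equal to $a$.*

1. *If $a$ dominates $b$, then $a^{m-1}\le w\le a^n$.*
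2. *Suppose that $\mathbf M$ has no balanced triple with middle term $e$ and that neither of $a,b$ dominates the other. Then $a$ and $b$ are idempotent and $w\in\{a,b\}$.*

*Proof.* (1) The upper bound is clear. For the lower bound, replace all factors other than $a$ by $b$. If $ab\le ba$, moving the factors $b$ to the right gives $w\ge a^mb^{n-m}\ge a^{m-1}$. Otherwise, moving them to the left gives $w\ge b^{n-m}a^m\ge a^{m-1}$.

(2) Apply Lemma 3.3 to $(b,e,a)$ and its dual to $(a,e,b)$. After passing to $\mathbf M^{op}$ if necessary, we obtain $ab^i\ge e\ge ba^j$ for all $i,j$. Then $a^2\le aba^2\le a$ and $b^2\ge bab^2\ge b$, so $a$ and $b$ are idempotent. Next, $a\ge ab=a\cdot ab\ge a$, so $ab=a$, and dually $ba=b$.

Thus $ag=a$ for every $g$ between $b$ and $a$. It follows that $w=w'a$ for some $w'$, whence $wa=wb=w$. Also $b\le w\le a$. If $w\ge e$, then $w=wa\ge a$, and if $w\le e$, then $w=wb\le b$. ∎

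**Proposition 3.5.** *Let $\mathbf M$ be a lexicographic ordered monoid generated by a finite non-empty set $A$ with $e\notin A$. There is a $g\in A$ for which one of the following holds.*

1. *Every word over $A$ of length $n$ with $m\ge1$ occurrences of $g$ lies between $g^{m-1}$ and $g^n$.*
2. *The words over $A$ containing $g$ take at most two values.*

*Proof.* Let $a$ and $b$ be the greatest and least elements of $A\cup\{e\}$. If $a$ dominates $b$, then $a\in A$, and (1) holds for $g=a$ by Lemma 3.4(1). The case where $b$ dominates $a$ is dual. In the remaining case $b<e<a$, and (2) holds for $g=a$ by Lemma 3.4(2). ∎

For idempotent algebras, these cases correspond to the summands $\mathbf C_2^\partial$, $\mathbf C_2$, $\mathbf G_3$, and $\mathbf D_3$ of [16]. Comparisons of elements through their powers go back to the work of Saitô on ordered semigroups [15].

**Theorem 3.6.** *A finitely generated ordered monoid whose elements are all periodic is finite. If it has $k$ generators and satisfies $x^n\approx x^{n+1}$, its size is bounded in terms of $k$ and $n$.*

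*Proof.* Such an $\mathbf M$ is lexicographic by Corollary 3.2. We use induction on the size of a generating set $A$ with $e\notin A$. Take $g$ as in Proposition 3.5, and let $\mathbf N$ be generated by $A\setminus\{g\}$. In case (2), $|M|\le|N|+2$. In case (1), let $g^n=g^{n+1}$. Every word with more than $n$ occurrences of $g$ equals $g^n$, so $|M|\le1+\sum_{m=0}^n|N|^{m+1}$. ∎

**Corollary 3.7.** *A subvariety of $\mathsf{SemDLM}$ is locally finite if and only if it satisfies $x^n\approx x^{n+1}$ for some $n$.*

*Proof.* If the equation holds, Theorem 3.6 leaves only finitely many $k$-generated subdirectly irreducible members up to isomorphism, all finite. So the $k$-generated free algebra is finite. Conversely, local finiteness gives $x^n\approx x^{n+r}$ for some $r>0$. In ordered monoids this implies $x^n\approx x^{n+1}$, since the powers of an element are monotone. ∎

## 4. Approximation by finite ordered monoids

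We say that a sequence $(z_i)$ in an ordered monoid *tends to $g^\infty$* if, for every $T$, all but finitely many $z_i$ lie between $g^T$ and some $g^t$ with $t\ge T$. Here $t$ may depend on $i$. We call a sequence *standard* if it is a termwise product of finitely many sequences, each of which is constant or tends to $g^\infty$ for some $g$. Subsequences of standard sequences are standard.

**Lemma 4.1.** *Every sequence in a finitely generated lexicographic ordered monoid has a standard subsequence.*

*Proof.* We use induction on the size of a generating set $A$ with $e\notin A$, the case $A=\emptyset$ being trivial. Write the terms as words over $A$, take $g$ as in Proposition 3.5, and let $\mathbf N$ be generated by $A\setminus\{g\}$.

In case (2), some subsequence is constant or lies in $\mathbf N$. In case (1), pass to a subsequence along which the number of occurrences of $g$ either tends to infinity or has a constant value $m$. In the first situation the subsequence tends to $g^\infty$. In the second its terms have the form $w_{0,i}\,g\,w_{1,i}\cdots g\,w_{m,i}$ with $w_{s,i}\in N$, and we apply the induction hypothesis $m+1$ times. ∎

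**Lemma 4.2.** *Let $U$ be an upset of a lexicographic ordered monoid, and for fixed elements $c_0,\dots,c_r,g_1,\dots,g_r$ let*
$$F(t_1,\dots,t_r):=c_0g_1^{t_1}c_1\cdots g_r^{t_r}c_r .$$
*There is a $T$ such that the values of $F$ with $t_1,\dots,t_r\ge T$ lie all inside or all outside $U$.*

*Proof.* We use induction on $r$. If all $g_s\ge e$, then $F$ is order-preserving. Either no value of $F$ lies in $U$, or some $F(t_1,\dots,t_r)$ does and any $T\geq t_1,\dots,t_r$ works. The case where all $g_s\le e$ is dual.

Otherwise, up to duality, there is an $s$ with $g_s\le e\le g_{s+1}$. Put $(x,y,z):=(g_s,c_s,g_{s+1})$. By Lemma 3.3, one of the following holds for all $i,j\ge1$:
$$yz^{j-1}\le x^iyz^j\le yz^j\qquad\text{or}\qquad x^iy\le x^iyz^j\le x^{i-1}y .$$
Let $F'$ be obtained from $F$ by deleting $g_s^{t_s}$ in the first case and $g_{s+1}^{t_{s+1}}$ in the second. Let $T'$ be given by the induction hypothesis for $F'$. Every value of $F$ with exponents at least $T'+1$ lies between two values of $F'$ with exponents at least $T'$. So $T:=T'+1$ works. ∎

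**Theorem 4.3.** *For an ordered monoid $\mathbf M$ the following are equivalent.*

1. *$\mathbf M$ is lexicographic.*
2. *For every finitely generated submonoid $\mathbf N$ of $\mathbf M$ and every upset $U$ of $\mathbf N$, the quotient $\mathbf N/\theta_U$ is finite.*
3. *Every finitely generated submonoid of $\mathbf M$ is residually finite as an ℓ-monoid.*
4. *Every finite partial subalgebra of $\mathbf M$ embeds into a finite ordered monoid.*

*Proof.* (1) ⇒ (2): The sets $x^{-1}U:=\{y\in N\mid xy\in U\}$ are upsets of $\mathbf N$, so they form a chain. The monoid $\mathbf N$ acts on this chain by $(p^{-1}U)\cdot x=(px)^{-1}U$, and $\theta_U$ is the kernel of the action. It therefore suffices to show that the chain is finite.

Suppose not. Then there is a strictly monotone sequence $(x_i^{-1}U)_{i\in\mathbb N}$. Choose $y_j$ in the symmetric difference of $x_j^{-1}U$ and $x_{j+1}^{-1}U$. Then
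$$\text{for all }i\ne j,\text{ exactly one of }x_iy_j\text{ and }x_jy_i\text{ lies in }U. \tag{4.1}$$
By Lemma 4.1, we may restrict to an infinite set of indices on which both $(x_i)$ and $(y_i)$ are standard.

Write down the factors of $(x_i)$ followed by those of $(y_i)$, and replace each factor tending to some $g^\infty$ by $g^t$, with a separate variable $t$ for each such factor. This gives a function $F$ as in Lemma 4.2; let $T$ be the corresponding bound. For all large $i$ and $j$, each of the replaced factors of $x_iy_j$ lies between two powers of its $g$ with exponents at least $T$. Hence $x_iy_j$ lies between two values of $F$ with all exponents at least $T$. So whether $x_iy_j\in U$ does not depend on $i$ and $j$ once both are large, contradicting (4.1).

(2) ⇒ (3): The congruences $\theta_U$ intersect in $\Delta$.

(3) ⇒ (4): The given elements are separated by an intersection of finitely many congruences of finite index on the submonoid they generate. The quotient by this intersection is finite and totally ordered.

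(4) ⇒ (1): A balanced triple is witnessed by a finite partial subalgebra, and finite ordered monoids are lexicographic by Corollary 3.2. ∎

The lexicographic ordered monoids thus form a finitely axiomatized universal class that has the FEP and contains all finite ordered monoids.

**Corollary 4.4.** *A universal sentence holds in all finite ordered monoids if and only if it holds in all lexicographic ordered monoids. The universal theory of finite ordered monoids is therefore finitely axiomatizable and decidable.*

Lemma 2.1 associates the following equations with the two kinds of balanced triple:
$$pxyz^2q\wedge p'yq'\le pyq\vee p'x^2yzq', \tag{$\lambda_1$}$$
$$px^2yzq\wedge p'yq'\le pyq\vee p'xyz^2q'. \tag{$\lambda_2$}$$

**Theorem 4.5.** *For a subvariety $\mathsf V$ of $\mathsf{SemDLM}$ the following are equivalent.*

1. *$\mathsf V$ has the FMP.*
2. *$\mathsf V$ satisfies $\lambda_1$ and $\lambda_2$.*
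3. *Every finitely generated subdirectly irreducible member of $\mathsf V$ is finite.*
4. *$\mathsf V$ has the FEP.*
5. *Every ordered monoid in $\mathsf V$ is lexicographic.*

*Proof.* Lexicographic ordered monoids satisfy $\lambda_1$ and $\lambda_2$ by Lemma 2.1. This gives (5) ⇒ (2). It also gives (1) ⇒ (2), since finite members of $\mathsf V$ are subdirect products of finite ordered monoids.

For (2) ⇒ (3), let $\mathbf M\in\mathsf V$ be finitely generated and subdirectly irreducible. It is totally ordered, and $\theta_U=\Delta$ for some upset $U$. So it is lexicographic by Lemma 2.1, and finite by Theorem 4.3.

If (3) holds, all finitely generated members of $\mathsf V$ are residually finite. This yields (4) and, by Theorem 4.3, also (5). Finally, (4) implies (1). ∎

In particular, $\lambda_1$ and $\lambda_2$ axiomatize, relative to $\mathsf{SemDLM}$, the variety generated by the finite ordered monoids.

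## 5. The minimal varieties without the finite model property

We first define two ordered monoids generated by elements $u,c,v$. Assign a value to each word over $\{u,c,v\}$ as follows.

- A word without $c$ has value $v^j$ if it contains $j\ge1$ letters $v$. Otherwise it is $u^i$ for some $i\geq 0$ and is its own value, with $u^0=e$.
- A word $pcq$ with exactly one $c$ has value $d$ if $p$ contains $v$. If $p=u^i$ and $q$ contains $j$ letters $v$, its value is $c_{j-i}$.
- A word with at least two letters $c$ has value $o$.

The value of a concatenation depends only on the values of its factors, so the values form a monoid. Let $\mathbf K^-$ be this monoid with the order
$$o<\dots<c_{-1}<c_0<c_1<\dots<d<\dots<u^2<u<e<v<v^2<\cdots .$$
Let $\mathbf K^+$ be the monoid obtained by identifying $o$ with $d$, with the order
$$\dots<u^2<u<e<v<v^2<\dots<c_{-1}<c_0<c_1<\dots<d ,$$
where every $v^j$ lies below every $c_n$. In both cases, multiplication by $u$, $c$, or $v$ on either side preserves the order.

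For $U:=\{x\mid x\ge c_0\}$ we have $\theta_U=\Delta$ in both algebras. Indeed, the maps $x\mapsto u^ixv^j$ separate each $c_n$ from all other elements, and also $d$ from $o$ in $\mathbf K^-$. The maps $x\mapsto u^icx$ and $x\mapsto xcv^j$ separate the remaining pairs. The triple $(u,c_0,v)$ is balanced.

We will show that every ordered monoid that is not lexicographic generates a variety containing one of the nine algebras in
$$\mathcal O:=\{\mathbf Z\}\cup\{\mathbf K,\mathbf K^\partial,\mathbf K^{op},\mathbf K^{\partial op}\mid\mathbf K\in\{\mathbf K^+,\mathbf K^-\}\}.$$

**Lemma 5.1.** *Let $\mathbf K$ be an ordered monoid generated by a set $X$, with an upset $U$ such that $\theta_U=\Delta$. Suppose that for each $n$ there is an assignment of $X$ in an ordered monoid $\mathbf M$ with the following property: among the words of length at most $n$, those whose value in $\mathbf K$ lies in $U$ receive strictly greater values in $\mathbf M$ than the others. Then $\mathbf K\in V(\mathbf M)$.*

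*Proof.* Suppose that $\bigwedge_is_i\le\bigvee_jt_j$ fails in $\mathbf K$. Substituting words over $X$ for the variables, we get words $s_i',t_j'$ with $\min_is'_i>\max_jt'_j$ in $\mathbf K$. There are words $p,q$ such that every $ps_i'q$ lies in $U$ and no $pt_j'q$ does. For large $n$, the assignment gives $ps_i'q>pt_j'q$, and hence $s_i'>t_j'$, in $\mathbf M$ for all $i,j$. So the equation fails in $\mathbf M$. ∎

**Lemma 5.2.** *Let $(x,y,z)$ be balanced with $x<e<z$. There is a real number $\rho$ with $\frac12\le\rho\le2$ such that $[i,j]\le[i',j']$ implies $j-\rho i\le j'-\rho i'$.*

*Proof.* Let $P\subseteq\mathbb Z^2$ consist of the vectors $(i'-i,j'-j)$ with $[i,j]\le[i',j']$. As these inequalities persist under translation, $P$ is closed under addition. It contains $(-1,0)$, $(0,1)$, $(1,2)$, and $(-2,-1)$.

By Lemma 3.1, $P$ contains no positive multiple of $(0,-1)$. So the convex cone generated by $P$ is not the whole plane, and some non-zero linear form $\alpha i+\beta j$ is non-negative on $P$. The four vectors above give $\alpha\le0\le\beta$ and $2\alpha+\beta\le0\le\alpha+2\beta$. Hence $\beta>0$, and $\rho:=-\alpha/\beta$ is as required. ∎

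We call $j-\rho i$ the *weight* of $[i,j]$. A strictly greater weight means a strictly greater element. For a positive integer $I$, put $J:=\lceil\rho I\rceil$. Then for $i,j\le n$,
$$\text{the weight of }[Ii,Jj]\text{ is }\ge0\text{ if }j\ge i,\text{ and }\le n-J\text{ if }j<i. \tag{5.1}$$

The next proof uses the rearrangement argument from Hölder's theorem on Archimedean groups.

**Proposition 5.3.** *If an ordered monoid $\mathbf M$ has a balanced triple $(x,e,z)$, then $\mathbf Z\in V(\mathbf M)$.*

*Proof.* Since $\mathbf Z\cong\mathbf Z^\partial\cong\mathbf Z^{op}$, we may pass to $\mathbf M^{op}$ to get $x<e<z$, and then to $\mathbf M^{\partial op}$ to get also $xz\le zx$. For a word $w$ with $i$ letters $x$ and $j$ letters $z$, put $\tau(w):=j-\rho i$. Note that $x^iz^j\le w\le z^jx^i$.

Suppose that $w\le w'$, where $w'$ has $i'$ letters $x$ and $j'$ letters $z$. Let $k:=\lfloor j'/\rho\rfloor+1$ and $l:=\max(\lceil\rho i'\rceil-1,0)$. By Lemma 5.2, $x^kz^{j'}\le e$ and $x^{i'}z^l\le e$. Hence
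$$x^{k+i}z^{j+l}\le x^kwz^l\le x^kz^{j'}x^{i'}z^l\le e .$$
By Lemma 5.2 again, $\tau(w)\le\rho k-l\le\tau(w')+3$.

Now apply Lemma 5.1 with $X=\{-1,1\}$, $U=\mathbb N$, and the assignment $-1\mapsto x^I$, $1\mapsto z^J$. By (5.1), it has the required property when $J>n+3$. ∎

**Proposition 5.4.** *Let $(x,y,z)$ be balanced in $\mathbf M$ with $x<e<z$, and suppose that $z$ dominates $x$. Then $V(\mathbf M)$ contains $\mathbf K^+$ or $\mathbf K^-$.*

*Proof.* Call an element *high* if it lies above all $[i,j]$, and *low* if it lies below all $[i,j]$. By Lemma 5.2, an element is high if for some $i$ it lies above $[i,m]$ for all $m$. Similarly, it is low if for some $j$ it lies below $[m,j]$ for all $m$.

Let $p,q$ be words over $\{x,z\}$, where $q$ has $j$ letters $z$. By Lemma 3.4(1), $zq\ge z^j$, so $yq\ge x^2yzq\ge x^2yz^j$. Also $q\le z^j$. Thus
$$[i+2,j]\le x^iyq\le[i,j]\quad\text{for all }i. \tag{5.2}$$
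If $p$ has at least two letters $z$, then $p\ge z$. For every $m$ we then get $pyq\ge zx^2y\ge zx^{2m+2}yz^m\ge yz^m$. So
$$pyq\text{ is high if }p\text{ has at least two letters }z. \tag{5.3}$$

Next we claim that all powers of $z$ are low or all powers of $x$ are high. Otherwise some $[i,j]$ lies below a power of $z$, and some $[i',j']$ lies above a power of $x$. Multiply the first inequality on the right by a large power of $z$, and the second on the left by a large power of $x$. This gives $x^s\le y\le z^r$ for some $r,s$. Then
$$z^r\ge y\ge x^{2m}yz^m\ge x^{2m+s}z^m\ge z^{m-1}$$
for all $m\geq1$. So $z$ is periodic, contrary to Lemma 3.1.

*Case 1: all powers of $z$ are low.* Then words over $\{x,y,z\}$ without $y$ are low. By (5.2), a word with exactly one $y$ lies above some $[i,j]$, and hence above all powers of $z$. The same therefore holds for every word $w$ containing $y$. A word with at least two letters $y$ has the form $pyw$, where $p$ contains no $y$ and $w$ contains $y$. For some $i$ it lies above $[i,m]$ for all $m$, so it is high.

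*Case 2: all powers of $x$ are high.* Then words without $y$ are high, and $[i,j]\le e$ for all $i,j$. If $z^kyz^j\ge x^m$ for some $k,j,m$, then $z^{k+1}yz^j\ge e$, and so
$$z^{k+2}\le z^{k+1}yz^jz^{k+2}\le z^{k+1},$$
contrary to Lemma 3.1. Hence a word with exactly one $y$ lies below all powers of $x$, and so does every word $w$ containing $y$. A word with at least two letters $y$ has the form $wyq$, where $w$ contains $y$ and $q$ does not. For some $j$ it lies below $[m,j]$ for all $m$, so it is low.

We apply Lemma 5.1 to $\mathbf K^+$ in Case 1 and to $\mathbf K^-$ in Case 2. Take $U=\{k\mid k\ge c_0\}$ and the assignment $u\mapsto x^I$, $c\mapsto y$, $v\mapsto z^J$ with $J>n+4$. Consider a word of length at most $n$, and use (5.1)–(5.3) and the two cases above. If its value lies in $U$, it is sent to a high element or above some $[i,j]$ of weight at least $-4$. If not, it is sent to a low element or below some $[i,j]$ of weight at most $n-J<-4$. So the assignment has the required property. ∎

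**Theorem 5.5.** *A subvariety of $\mathsf{SemDLM}$ has the FMP if and only if it contains no member of $\mathcal O$. The nine varieties generated by the individual members of $\mathcal O$ are exactly the minimal subvarieties of $\mathsf{SemDLM}$ without the FMP.*

*Proof.* No member of $\mathcal O$ is lexicographic, so by Theorem 4.5 none lies in a semilinear variety with the FMP.

Conversely, a semilinear variety without the FMP contains an ordered monoid $\mathbf M$ with a balanced triple $(x,y,z)$. By Proposition 5.3, we may assume that no balanced triple has middle term $e$. Since $x$ and $z$ are not idempotent, one dominates the other by Lemma 3.4(2). Passing to $\mathbf M^{op}$ if necessary gives $x<e<z$. Passing then to $\mathbf M^{\partial op}$ if necessary makes the positive element dominant. Now Proposition 5.4 applies.

It remains to show that the nine varieties are pairwise incomparable. By Lemma 2.1, if $\mathbf A,\mathbf B\in\mathcal O$ and $\mathbf A\in V(\mathbf B)$, then every finite system of strict inequalities between words that is solvable in $\mathbf A$ is solvable in $\mathbf B$.

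In $\mathbf K^\pm$, the non-periodic elements are the positive powers of $u$ and $v$. Inspecting the products shows that every balanced triple has the form $(x,y,z)=(u^i,c_n,v^j)$. So $x<e$ and $xz>e$, while $y>e$ in $\mathbf K^+$ and $y<e$ in $\mathbf K^-$. Reversing the order or the multiplication, we see that each of the eight sign patterns of $(x,y,xz)$ occurs for balanced triples in exactly one member of $\mathcal O\setminus\{\mathbf Z\}$. So these eight varieties are incomparable.

None of them contains $\mathbf Z$, since $x^2z<e<xz^2$ has no solution in their generators. None is contained in $V(\mathbf Z)$, since they are not commutative. ∎

Each member of $\mathcal O$ is interpretable in Presburger arithmetic, so its equational theory is decidable.

**Corollary 5.6.** *There is an algorithm that decides, given a finite set of equations, whether the subvariety of $\mathsf{SemDLM}$ that it defines has the FMP (equivalently, the FEP).*

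## 6. Residuated chains

A *residuated lattice* is a lattice with a monoid structure and operations $\backslash$ and $/$ such that $ab\le c\Leftrightarrow b\le a\backslash c\Leftrightarrow a\le c/b$. It is *semilinear* if it is a subdirect product of totally ordered ones, which are called *residuated chains*. The semilinear residuated lattices form a finitely based variety [4].

The following proof uses the standard idea of identifying elements that no context separates [3]. Finiteness is supplied by Theorem 4.3.

**Theorem 6.1.** *Let $\Sigma$ be a set of equations in the language $\{\wedge,\vee,\cdot,e\}$, and let $\mathsf V$ be the variety of semilinear residuated lattices satisfying $\Sigma$. Then $\mathsf V$ has the FEP if and only if it has the FMP, if and only if it satisfies $\lambda_1$ and $\lambda_2$.*

*Proof.* The FMP implies $\lambda_1$ and $\lambda_2$, because finite members of $\mathsf V$ are subdirect products of finite chains.

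Suppose that $\mathsf V$ satisfies these equations. By subdirect decomposition, it suffices to embed a finite partial subalgebra $B$ of a chain $\mathbf A\in\mathsf V$ into a finite chain in $\mathsf V$. We may assume that $e\in B$. Let $t:=\max B$ and $z:=\min(B\cup\{e/t,\,t\backslash e\})$, so that $zt\le e$ and $tz\le e$.

Let $\mathbf M$ be the ordered monoid generated by $B\cup\{z\}$. It is lexicographic by Theorem 4.5. For $b\in B$, let $U_b:=\{x\in M\mid x>b\}$, and put $\theta:=\bigcap_{b\in B}\theta_{U_b}$. By Theorem 4.3, $\mathbf N:=\mathbf M/\theta$ is finite. It satisfies $\Sigma$, and writing $\bar x$ for the class of $x$, we have
$$\bar x\le\bar b\iff x\le b\qquad(x\in M,\ b\in B). \tag{6.1}$$

Choose $n$ with $\bar z^n=\bar z^{n+1}$. Then $\bar z^n$ is the least element of $\mathbf N$. For each generator $g$ we have $\bar z^n\bar g\le\bar z^n\bar z\bar t\le\bar z^n$, and similarly $\bar g\bar z^n\le\bar z^n$. So $\bar z^n$ is absorbing. A finite ordered monoid with an absorbing least element is residuated, and hence $\mathbf N\in\mathsf V$.

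By (6.1), the quotient map is injective on $B$. If $a$, $b$, and $c=a\backslash b$ lie in $B$, then
$$\bar a\bar x\le\bar b\iff ax\le b\iff x\le c\iff\bar x\le\bar c .$$
So $\bar c=\bar a\backslash\bar b$. The argument for $/$ is symmetric. ∎

The proof also applies when bounds or a further constant are added to the language: we include these elements in $B$. Together with Corollary 3.2, it gives the following.

**Corollary 6.2.**

1. *The variety generated by the finite residuated chains is axiomatized, relative to semilinear residuated lattices, by $\lambda_1$ and $\lambda_2$. Its universal theory is decidable.*
2. *The finite residuated chains have the same universal theory as the lexicographic residuated chains, and this theory is decidable.*
3. *For all $m\ne n$, the variety of semilinear residuated lattices satisfying $x^m\le x^n$ has the FEP and a decidable universal theory. The same holds after adding any finite set of residual-free equations.*

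For example, the semilinear extension of the full Lambek calculus with contraction is decidable, although that calculus itself is not [6].

## 7. The non-semilinear case

The variety of idempotent distributive ℓ-monoids is locally finite [16, Section 2]. We show that this fails for the next Burnside identity, $x^2\approx x^3$. The construction is modelled on groups acting on the binary tree, as in Grigorchuk's solution of the Burnside problem for groups [11]. We split each involution of the tree into two order-preserving maps.

Maps act on the right in this section. Define finite chains of words by $\Omega_0:=\{\bot<*<\top\}$ and
$$\Omega_{m+1}:=\{\bot\}<0\Omega_m<1\Omega_m<\{\top\}.$$
We call $0\Omega_m$ and $1\Omega_m$ the *blocks* of $\Omega_{m+1}$. The *leaves* of $\Omega_m$ are the points $w*$ with $w\in\{0,1\}^m$.

Let $W_0$ consist of the order-preserving maps of $\Omega_0$ that fix $\bot$ and $\top$. Let $W_{m+1}$ consist of the order-preserving maps $f$ of $\Omega_{m+1}$ that fix $\bot$ and $\top$ and satisfy two conditions:

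- each block $i\Omega_m$ is sent to $\bot$, or to $\top$, or into a block $j\Omega_m$ by a map $ip\mapsto j(pf_i)$ with $f_i\in W_m$;
- the two blocks are not sent into the same block.

**Lemma 7.1.** *Under composition and the pointwise order, $W_m$ forms a finite distributive ℓ-monoid $\mathbf W_m$ satisfying $x^2\approx x^3$.*

*Proof.* We use induction on $m$; the case $m=0$ is clear. Composition preserves both conditions, and meets and joins preserve the first.

Suppose that $f\vee g$ sends both blocks into $j\Omega_m$. Then one of $f,g$ sends $0\Omega_m$ into $j\Omega_m$. That map is order-preserving and lies below $f\vee g$, so it also sends $1\Omega_m$ into $j\Omega_m$, which is impossible. Meets are dual.

Finally, let $f\in W_{m+1}$. On a block that is sent into itself, $f^2=f^3$ by induction. On a block that is sent to $\bot$ or $\top$, this is clear. If $0\Omega_m$ is sent into $1\Omega_m$, then $1\Omega_m$ is sent to $\top$, so $f^2$ and $f^3$ send both blocks to $\top$. The remaining case is dual. ∎

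Let $S$ be a set of binary words of length less than $m$, none of which is a prefix of another. Define $\sigma_S^+,\sigma_S^-\in W_m$ by
$$\sigma_S^+\colon\ s0p\mapsto s1p,\quad s1p\mapsto s\top,\qquad\qquad\sigma_S^-\colon\ s1p\mapsto s0p,\quad s0p\mapsto s\bot$$
for $s\in S$, with all other points fixed. An *$S$-step* changes, in a word $w\in\{0,1\}^m$, the letter that follows a prefix from $S$. If an $S$-step leads from $w$ to $w'$, then one of $\sigma_S^\pm$ sends $w*$ to $w'*$ and $w\bot$ to $w'\bot$, and the other sends them back.

The reflected Gray code lists all of $\{0,1\}^m$. It starts from $0^m$ and alternately changes the first letter and the letter after the first $1$. These are $S$-steps for two sets $S$. So four elements of $\mathbf W_m$ suffice to carry the leaf $0^m*$ to all $2^m$ leaves, and they generate a subalgebra with at least $2^m$ elements. This proves the negative part of the next theorem.

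**Theorem 7.2.** *The subvariety of $\mathsf{DLM}$ defined by $x^n\approx x^{n+1}$ is locally finite if and only if $n\le1$. For $n\ge2$ it has arbitrarily large finite $4$-generated members.*

A *domino system* is a finite non-empty set $D$ with relations $H,V\subseteq D^2$. A *tiling* is a map $\mathbb N^2\to D$ under which horizontally adjacent points are related by $H$ and vertically adjacent points by $V$. By a theorem of Gurevich and Koryakov [13], the systems with no tiling are recursively inseparable from those with a tiling that is periodic in both directions.

**Theorem 7.3.** *Every class of distributive ℓ-monoids containing all $\mathbf W_m$ has an undecidable quasi-equational theory.*

*Proof.* Fix a domino system. Let $L:=\{1,2,3\}\times\{+,-\}$, and let $\bar k$ denote $k\in L$ with the opposite sign. A *type* is a triple $t=(d,k,l)\in D\times L\times L$. For such a $t$, put
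$$R_t:=\{(d',k',l)\mid (d,d')\in H,\ k'\in L\},\qquad A_t:=\{(d',k,l')\mid (d,d')\in V,\ l'\in L\}.$$
Take variables $h_k,v_k$ for $k\in L$ and $z_t$ for each type $t$. Let $\Phi$ be the quasi-equation with conclusion $e\le\bigwedge_tz_t$ and the following premises, where $t=(d,k,l)$ ranges over all types in (c) and (d):

- (a) $h_kv_l\approx v_lh_k$ for $k,l\in L$;
- (b) $e\le z_t\vee z_{t'}$ for $t\ne t'$;
- (c) $e\le z_t\vee h_kh_{\bar k}$ and $e\wedge\bigwedge_{t'\in R_t}h_kz_{t'}h_{\bar k}\le z_t$;
- (d) $e\le z_t\vee v_lv_{\bar l}$ and $e\wedge\bigwedge_{t'\in A_t}v_lz_{t'}v_{\bar l}\le z_t$.

It suffices to show that a failure of $\Phi$ in $\mathsf{DLM}$ yields a tiling, and that a periodic tiling yields a failure of $\Phi$ in some $\mathbf W_m$.

Suppose that $\Phi$ fails in a distributive ℓ-monoid. By [2], we may represent it by order-preserving maps of a chain with the pointwise order. Say that a point $p$ *has type* $t$ if $pz_t<p$. Some point has a type, and by (b) types are unique.

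If $p$ has type $t=(d,k,l)$, then (c) gives a $t'\in R_t$ with $ph_kz_{t'}h_{\bar k}<p\le ph_kh_{\bar k}$. Hence $r(p):=ph_k$ has type $t'$. Likewise, $a(p):=pv_l$ has a type in $A_t$. By (a) and the definitions of $R_t$ and $A_t$,
$$a(r(p))=ph_kv_l=pv_lh_k=r(a(p)).$$
So assigning to $(i,j)$ the first coordinate of the type of $r^i(a^j(p))$ defines a tiling.

Now let $\tau$ be a tiling with period $N$ in both directions. Choose $m\ge3$ with $2^{m-1}\ge N$, and let $g_0,\dots,g_{N-1}$ be the first $N$ words of the Gray code of length $m-1$. List the words
$$0g_0,\dots,0g_{N-1},1g_{N-1},\dots,1g_0$$
as $w_i$ for $i\in\mathbb Z/2N\mathbb Z$. Each $w_{i+1}$ arises from $w_i$ by an $S_n$-step for some $n\in\{1,2,3\}$. Here $S_1$ contains only the empty word, $S_2:=\{0,1\}$, and $S_3:=\{0,1\}\{0^j1\mid j\le m-3\}$. Let $k_i=(n,\pm)\in L$ be such that $\sigma^\pm_{S_n}$ sends $w_i*$ to $w_{i+1}*$.

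In $\mathbf W_{2m}$, interpret $h_{(n,\pm)}$ as $\sigma^\pm_{S_n}$ and $v_{(n,\pm)}$ as $\sigma^\pm_{\{0,1\}^mS_n}$. Consider the points $wp$ with $w\in\{0,1\}^m$ and $p\in\Omega_m$. Each $v_l$ acts on $p$ independently of $w$ and fixes all remaining points. Each $h_k$ either changes only $w$ or sends $wp$ to one of the remaining points, independently of $p$. It also maps the remaining points among themselves. So (a) holds.

Give the leaf $w_iw_j*$ the type $(\tau(i,j),k_i,k_j)$. Let $z_t$ send each leaf $w*$ of type $t$ to $w\bot$ and fix all other points. Then (b) holds and the conclusion of $\Phi$ fails. The inequalities in (c) hold trivially at points fixed by $z_t$. At a leaf $w*$ of type $t$, the map $h_k$ leads to a leaf of some type $t'\in R_t$. So $h_kh_{\bar k}$ fixes $w*$, while $h_kz_{t'}h_{\bar k}$ sends it to $w\bot$. This proves (c), and (d) is analogous. ∎

Theorem 7.3 applies to the class of all finite distributive ℓ-monoids, so Corollary 4.4 has no analogue without a total order. Moreover, adjoining an absorbing least element to $\mathbf W_m$ gives a residuated lattice that still satisfies $x^2\approx x^3$. So for $m,n\ge2$, the residuated lattices that satisfy $x^m\le x^n$ and have their reduct in $\mathsf{DLM}$ have an undecidable quasi-equational theory and lack the FEP. Thus semilinearity in Corollary 6.2(3) cannot be weakened to this distributivity condition.

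We leave open whether the locally finite subvarieties of $\mathsf{DLM}$ can be described by finitely many excluded algebras, as the FMP is in Theorem 5.5.
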